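\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pr}{\mathbf P}
\newcommand{\ex}{\mathbf E}
\newcommand{\dv}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\Dv}{\mathbf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\Num}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Degree Sequences of Hypergraphs of Every Edge Size:\\ Sharp Models and Irregular Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the degree sequence of a random $k$-uniform hypergraph with $n$ vertices and $m$ edges is modelled by independent binomial, or hypergeometric, variables conditioned on their sum. If the numbers of edges and non-edges grow faster than $\log n$, then the binomial model is valid if and only if $k=o(\sqrt{n/\log n})$, and the hypergeometric model is always valid, as conjectured by Kam\v cev, Liebenau and Wormald. We also prove an asymptotic formula for the number of hypergraphs with given degrees which covers all edge sizes and densities, and sequences that are far from regular. For $k\ge C\log n$ it holds for every sequence with maximum degree at most $\frac13m^{1-1/k}$, a bound which is best possible up to the constant.
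\end{abstract}

\section{Introduction}

Counting graphs with prescribed degrees is an old problem, and it gives the most precise access to the degree sequence of a random graph. McKay and Wormald~\cite{MW90,MW97} proposed that the degrees of a random graph with $m$ edges behave like independent binomial variables conditioned on their sum, and Liebenau and Wormald~\cite{LW} completed the proof. Kam\v cev, Liebenau and Wormald~\cite{KLW} extended this model to $k$-uniform hypergraphs with $k<n^C$, where $C<1/9$, for most densities. They conjectured that a hypergeometric version holds for all $k$. Here we find the exact range of both models. We also give an enumeration formula which is uniform in $k$ and does not require the degrees to be nearly equal.

A \emph{$k$-graph} is a set of $k$-subsets of $[n]$, called edges. Asymptotics are for $n\to\infty$, and all other parameters may depend on $n$. For $k$-graphs with $m$ edges, put
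\[
N=\binom nk,\qquad A=\binom{n-1}{k-1},\qquad M=km,\qquad d=M/n.
\]
Let $\Omega$ be the set of sequences $\dv\in\mathbb Z_{\ge0}^n$ with sum $M$. We write $\Delta$ and $\delta$ for the largest and smallest entries of $\dv$, and $\Num(\dv)$ for the number of $k$-graphs with degree sequence $\dv$. Three probability spaces on $\Omega$ are given by
\[
\pr_\cD(\dv)=\Num(\dv)\binom Nm^{-1},\qquad
\pr_\cB(\dv)\propto\prod_v\binom A{d_v},\qquad
\pr_\cT(\dv)\propto\prod_v\binom A{d_v}\binom{N-A}{m-d_v}.
\]
Thus $\cD$ is the degree sequence of a uniformly random $k$-graph with $m$ edges, while $\cB$ and $\cT$ are the conditioned binomial and hypergeometric models. For two such spaces we write $\mathcal P\approx\mathcal Q$ if there is a set, of probability $1-n^{-\omega(1)}$ in both, on which $\pr_{\mathcal P}(\dv)=(1+o(1))\pr_{\mathcal Q}(\dv)$ uniformly.

\begin{thm}\label{t:main}
Let $3\le k\le n-3$ and $m_*=\min\{m,N-m\}\ge2$.
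\begin{itemize}
\item[(a)] $\cD\approx\cB$ if and only if $\ m_*\log\bigl(1+n/(k^2m_*)\bigr)=\omega(1)\log n$.
\item[(b)] $\cD\approx\cT$ if and only if $\ \min\{k,n-k\}\,m_*\to\infty$.
\end{itemize}
We also have $\cD\approx\cT$ when $k\in\{2,n-2\}$ and $m_*=\omega(1)\log n$.
\end{thm}

Suppose that $m_*=\omega(1)\log n$. Then the condition in (a) says that $k=o(\sqrt{n/\log n})$. Moreover $\cD\approx\cT$ for all $2\le k\le n-2$, which is Conjecture~1.5 of~\cite{KLW}.

We turn to enumeration. For $\beta\in\mathbb R^n$ and a $k$-set $K$, let $\beta_K=\sum_{v\in K}\beta_v$, and let $\ve_K$ be the indicator vector of $K$. Consider the equations
\begin{equation}\label{eq:beta}
\sum_{K\ni v}\lambda_K=d_v\quad(v\in[n]),\qquad\text{where }\lambda_K=\frac{e^{\beta_K}}{1+e^{\beta_K}}.
\end{equation}
They have at most one solution. If there is one, then $0<d_v<m$ for all $v$, and we set
\[
w_K=\lambda_K(1-\lambda_K),\qquad \Sigma=\sum_Kw_K\ve_K\ve_K^{T},\qquad H=\sum_Kh(\lambda_K),
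\]
where $h(x)=-x\log x-(1-x)\log(1-x)$. With $\gamma(j)=j!\big/\bigl(\sqrt{2\pi j}\,(j/e)^j\bigr)$, define
\begin{equation}\label{eq:formula}
\tN(\dv)=\frac{k\,e^{H}}{\sqrt{\det(2\pi\Sigma)}}\cdot
\frac{\sqrt e\,(1-1/m)^{(m-1)/2}}{\gamma(m)}\prod_{v}\frac{\gamma(m)}{\gamma(d_v)\gamma(m-d_v)}.
\end{equation}
By complementing each edge, or the edge set, we may restrict to $k\le n/2$ and $m\le N/2$.

\begin{thm}\label{t:spread}
There is a constant $c>0$ such that the following holds for large $n$. Let $3\le k\le n/2$, $m\le N/2$ and $\dv\in\Omega$. If \eqref{eq:beta} has a solution with $\max_{u,v}|\beta_u-\beta_v|\le c\log M$, then
\[
\Num(\dv)=\bigl(1+O(M^{-c})\bigr)\tN(\dv).
\]
\end{thm}

The hypotheses of the next theorem involve the degrees alone. Part (a) assumes no regularity: degrees equal to $1$ may occur together with exponentially large ones.

\begin{thm}\label{t:degrees}
There are constants $c,C>0$ such that the following holds for large $n$. Let $k\ge3$, and let $\dv\in\Omega$ satisfy $1\le d_v\le\frac13m^{1-1/k}$ for all $v$. Then \eqref{eq:beta} has a solution, and
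\begin{itemize}
\item[(a)] if $k\ge C\log n$, then $\Num(\dv)=(1+O(1/k))\,\tN(\dv)$;
\item[(b)] if $\Delta\le M^c\delta$, then $\Num(\dv)=(1+O(M^{-c}))\,\tN(\dv)$.
\end{itemize}
\end{thm}

The constant $\frac13$ cannot be replaced by $3$. Indeed, if $n=k\ell$ and $m=(3\ell)^k$, then the constant sequence has $\Delta=3m^{1-1/k}$, but $m>N$.

The main new ingredient for large edges is a formula for 0-1 matrices. For $p\in[0,1]^n$ with sum $k$, let $\mu_p$ be the distribution of maximum entropy on $k$-sets under which each $v$ is included with probability $p_v$. Put
\[
V(p)=\sum_vp_v(1-p_v),\qquad g(p)=\sum_vh(p_v)-\operatorname{Ent}(\mu_p).
\]

\begin{thm}\label{t:matrices}
There are constants $c,C>0$ such that the following holds. Let $m\ge2$, let $\dv\in\Omega$ have $\Delta\le m$, and put $p=\dv/m$ and $V=V(p)$. If $V\ge C$, then $g(p)=\frac12\log(2\pi V)+O(1/V)$, and the number of $m\times n$ 0-1 matrices with all row sums $k$ and column sums $\dv$ is
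\begin{equation}\label{eq:matrices}
\bigl(1+O(1/V)\bigr)\sqrt{2\pi mV}\,\Bigl(1-\frac1m\Bigr)^{(m-1)/2}e^{-mg(p)}\prod_v\binom m{d_v}.
\end{equation}
If in addition $m\le e^{cV}$ or $\Delta\le\min\{m/2,\,m^{1-3/k}\}$, then $m!\,\Num(\dv)$ is also given by \eqref{eq:matrices}.
\end{thm}

Note that $V\ge k/2$ when $\Delta\le m/2$. So if $k\to\infty$, however slowly, we obtain an asymptotic formula for every sequence with $\Delta\le\min\{m/2,m^{1-3/k}\}$.

\subsection*{Existing results and methods}

The following parts of Theorem~\ref{t:main} were known, and we use them in its proof.
\begin{itemize}
\item[(K1)] If $k=2$ and $m_*=\omega(1)\log n$, then $\cD\approx\cB$ \cite[Proposition 1.1]{LW}.
\item[(K2)] There is $c>0$ such that $\cD\approx\cB$ whenever $3\le k<n^C$ for a fixed $C<1/9$ and $\sqrt n<m<cN/k$ \cite[Theorem 1.1]{KLW}.
\item[(K3)] If $3\le k\le n/2$ and $\omega(1)n^2k^3\log n\le m\le N/2$, then $\cD\approx\cT$. This is due to Greenhill, Isaev, Makai and McKay \cite[Theorem 1.10]{GIMM}.
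\end{itemize}
In the range of (K3), it is proved in~\cite{GIMM} that $\Num(\dv)\sim ke^H\det(2\pi\Sigma)^{-1/2}$ if $\max|\beta_u-\beta_v|=O(1/k)$. Theorem~\ref{t:spread} removes the lower bound on $m$ and replaces $O(1/k)$ by $c\log M$. Formulae without regularity assumptions were obtained by Blinovsky and Greenhill~\cite{BG} and in \cite[Theorem 1.3]{KLW}. They require at least that $k^2\Delta^2=o(m)$, which should be compared with the bounds on $\Delta$ above. Dense regular hypergraphs were counted by Kuperberg, Lovett and Peled~\cite{KLP}. For sparse or nearly regular 0-1 matrices see \cite{CM,GMW,LW2}; the factor $(1-1/m)^{(m-1)/2}$ appears for constant margins in the work of Canfield and McKay~\cite{CM}. The maximum entropy form of \eqref{eq:formula} follows Barvinok and Hartigan~\cite{BH}.

\subsection*{Our method}

For large edges, we generate a matrix row by row, drawing each row from $\mu_p$, where $p$ records the remaining column sums. This is a variant of the sampler of Chen, Diaconis, Holmes and Liu~\cite{CDHL}. Sequential samplers were analysed in sparse ranges in \cite{BKS,Bl}. We show that $g$ is an analytic perturbation of $\frac12\log(2\pi V)$, using expansions of the kind introduced by H\'ajek~\cite{Ha}; see also~\cite{BLR}. An exact identity for the Hessian of $g$ then cancels the leading error in each step. The remaining errors are summable, whatever the number of rows.

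For small edges, we forbid loops and repeated edges one type at a time, and compare the effect on the count with the effect on its saddle point bound. The required ratios come from the switchings of \cite{KLW,LW}. Dense hypergraphs are handled by Fourier inversion, as in \cite{BH,GIMM,MW90}, with a single parameter controlling the whole integral.

\subsection*{An open problem}

We do not know whether the condition $k\ge C\log n$ in Theorem~\ref{t:degrees}(a) can be relaxed to $k\to\infty$. The difficult sequences have $m=n^{O(1)}$, $\Delta>m^{1-3/k}$ and $\Delta>M^c\delta$.

\subsection*{Structure of the paper}

Section~\ref{s:prelim} collects tools. Sections~\ref{s:small} and~\ref{s:large} treat sparse hypergraphs with small and large edges, and the latter contains the proof of Theorem~\ref{t:matrices}. Theorems~\ref{t:spread} and~\ref{t:degrees} are proved in Section~\ref{s:dense}, and Theorem~\ref{t:main} in Section~\ref{s:models}.

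\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The letters $c$ and $C$ denote positive absolute constants which may change from line to line. In Sections~\ref{s:small}--\ref{s:dense} all implicit constants are absolute. For an integer vector $a\ge0$ we write $a!=\prod a_v!$, $x^a=\prod x_v^{a_v}$ and $(x)_a=\prod(x_v)_{a_v}$, where $(y)_j$ is the falling factorial. Sets are identified with their indicator vectors, and $S+v$ means $S+\ve_v$.

\subsection{Combinatorial preliminaries}

We recall some standard facts about exponential families; compare \cite{BH,GIMM}. A \emph{fractional realisation} of a real vector $\dv$ is a family $y_K\in[0,1]$ with $\sum y_K\ve_K=\dv$. If there is one with all $y_K\in(0,1)$, then \eqref{eq:beta} has a solution, which depends continuously on $\dv$. In that case $(\lambda_K)$ maximises $\sum h(y_K)$ among fractional realisations. Let $\Dv$ be the degree sequence obtained by including each $K$ independently with probability $\lambda_K$. For $\dv\in\Omega$,
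\begin{equation}\label{eq:entropy}
\Num(\dv)=e^H\,\pr(\Dv=\dv),\qquad e^H=\min_{x>0}\,x^{-\dv}\prod_K(1+x^K).
\end{equation}

For $u\in[0,1]^n$, let $\nu_u$ be the law of a random set containing each $v$ independently with probability $u_v$. If $\nu_u$ conditioned on size $k$ has marginals $p$, then it equals $\mu_p$, and every $\mu_p$ arises in this way. Such conditioned laws are negatively associated~\cite{JP}: increasing functions of disjoint sets of coordinates have non-positive covariance. Hence, if $K$ has law $\mu_p$ and $\xi=\ve_K-p$, then
\begin{equation}\label{eq:NA}
\pr(T\subseteq K)\le\prod_{v\in T}p_v,\qquad
\ex\, e^{\alpha\cdot\xi}\le\exp\bigl(2\|\alpha\|_\infty^2V(p)\bigr)\quad\text{if }\|\alpha\|_\infty\le\tfrac12 .
\end{equation}
For the second bound, separate the positive and negative entries of $\alpha$ by the Cauchy--Schwarz inequality. This bound also holds when $K$ has law $\nu_p$.

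Given weights $w_K>0$ on the $k$-sets, where $1\le k<n$, define
\[
q(\theta)=\sum_Kw_K\theta_K^2,\qquad W_{uv}=\sum_{S}\min\{w_{S+u},w_{S+v}\},\qquad W=\min_{u\ne v}W_{uv},
\]
where $S$ runs over the $(k-1)$-subsets of $[n]\setminus\{u,v\}$. Let $|t|_\circ$ be the distance from $t$ to $2\pi\mathbb Z$, and let $q_\circ(\theta)=\sum w_K|\theta_K|_\circ^2$.

\begin{lemma}\label{l:pairs}
We have $(\theta_u-\theta_v)^2\le2q(\theta)/W_{uv}$ and $\|\theta\|_\infty^2\le18q(\theta)/W$. Also, there is an integer $j$ such that $|\theta_v-2\pi j/k|_\circ^2\le18q_\circ(\theta)/W$ for all $v$.
\end{lemma}

\begin{proof}
The first bound follows from $(\theta_u-\theta_v)^2\le2\theta_{S+u}^2+2\theta_{S+v}^2$. Put $\eta=\sqrt{2q(\theta)/W}$. Since $\sum w_K\ge W$, some $K$ has $|\theta_K|\le\eta$. Hence $|k\theta_1|\le(k+1)\eta$, and so $|\theta_v|\le3\eta$ for all $v$. The same argument modulo $2\pi$ gives the last statement.
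\end{proof}

\begin{lemma}\label{l:W}
Let $k\le n/2$ and $m\le N/2$. Suppose that $\beta$ solves \eqref{eq:beta}, and put $\Lambda=\max_{u,v} e^{\beta_u-\beta_v}$. Then the weights $w_K=\lambda_K(1-\lambda_K)$ satisfy $W\ge m/(8n\Lambda^4)$.
\end{lemma}

\begin{proof}
Replacing one vertex of $K$ changes each of $\lambda_K$, $1-\lambda_K$ and $w_K$ by a factor at most $\Lambda$. If $K'$ is the new set, it follows that
$|\lambda_K-\lambda_{K'}|=|\lambda_K(1-\lambda_{K'})-\lambda_{K'}(1-\lambda_K)|\le\Lambda w_K$.
Now take $K,K'$ independent and uniform, and join them by a uniformly random shortest sequence of replacements. Its length is at most $k$, and given the length, each set in it is uniform. So
\[
\frac m{2N}\le\ex\,\lambda_K(1-\lambda_{K'})\le\ex\, w_K+\ex|\lambda_K-\lambda_{K'}|\le2k\Lambda\,\ex\, w_K .
\]
The average of $\sum_Sw_{S+u}$ over ordered pairs $(u,v)$ is $\frac{k(n-k)}{n(n-1)}\sum w_K\ge m/(8n\Lambda)$. Any ordered pair is mapped to any other by at most two transpositions, which costs a factor $\Lambda^2$. Taking the minimum in $W_{uv}$ costs one more factor $\Lambda$.
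\end{proof}

\subsection{Concentration results}

Let $j_0=\lfloor d\rfloor$ and $Q(j)=(j-j_0)(j-j_0-1)$. If $d\le n^{-1/4}$, let $b$ be any function tending to infinity. Otherwise let $b=\sqrt{1+d}\,\log^2n$. The \emph{box} is the set of sequences with all entries in $[d-b,d+b]$.

\begin{lemma}\label{l:conc}
Let $X_1,\dots,X_n$ be independent copies of a binomial variable $X$ with mean $d$.
\begin{itemize}
\item[(i)] $\pr(|X-d|>b)=n^{-\omega(1)}$. This also holds for a hypergeometric variable with mean $d$.
\item[(ii)] Let $0\le f\le Q$ on the integers, with $f=0$ outside $[d-b,d+b]$. For $I\subseteq[n]$ and $t>0$,
\[
\pr\Bigl(\Bigl|\sum_{v\in I}\bigl(f(X_v)-\ex f(X)\bigr)\Bigr|\ge t\Bigr)\le2\exp\Bigl(-\frac{ct}{b^2}\log\Bigl(1+\frac{tb^2}{nd^2}\Bigr)\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $d\le n^{-1/4}$, use $\pr(X\ge j)\le\ex(X)_j\le d^j$. Otherwise (i) is the Chernoff bound \cite[Theorems 2.1 and 2.10]{JLR}. Next, $\ex\,Q(X)^2=O(d^2)$. For $d<1$ this follows from $(X)_2^2=(X)_4+4(X)_3+2(X)_2$, and for $d\ge1$ from the fourth central moment. As $f=O(b^2)$, part (ii) is Bennett's inequality.
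\end{proof}

\section{Sparse hypergraphs with small edges}\label{s:small}

\begin{prop}\label{p:small}
There is a constant $c_0>0$ such that the following holds for large $n$, with $R=n^{c_0}$. If $3\le k\le R$, $m\le Rn^2$ and $\dv\in\Omega$ satisfies $1\le\Delta\le R\delta$, then \eqref{eq:beta} has a solution and $\Num(\dv)=(1+O(n^{-1/2}))\tN(\dv)$.
\end{prop}

In this section $\tO(x)$ means $O(R^Cx)$, with $C$ independent of $c_0$, and $c_0$ is sufficiently small. Put $\eps=1/(n\Delta)$. We have $\Delta/M\le R/n$ and $\Delta\le R^3n$, so $1/M$ and $1/n^2$ are $\tO(\eps)$.

A \emph{type} is a vector $a\in\mathbb Z_{\ge0}^n$ with sum $k$. A type which is not a set is a \emph{loop}. The letter $S$ denotes a vector in $\mathbb Z_{\ge0}^n$ with sum $k-1$. Let $\rho_a=(k-1)!\,\dv^a/M^{k-1}$, so that $\rho_a/(m\,a!)$ is a multinomial distribution on types. Since $\rho_a\le\Delta(k\Delta/M)^{k-1}$ and $k\ge3$,
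\begin{equation}\label{eq:rho}
\rho_a=\tO(\Delta/n^2)=\tO(1/n),\qquad\sum_{a\text{ loop}}\frac{\rho_a}{a!}\le k\Delta,\qquad\sum_K\rho_K^2=\tO(\Delta^2/n)=\tO(\Delta).
\end{equation}

Let $\dv'$ have sum $M'$ divisible by $k$. Take a cell of $d_v'$ points for each $v$. A \emph{configuration} is a partition of the points into blocks of size $k$, and each block has a type in the obvious way. List all types with the loops first, and let $F$ be an initial segment of the list. A configuration is \emph{admissible} if no loop in $F$ occurs in it, and no set in $F$ occurs twice. Let $s(\dv')$ be the proportion of admissible configurations. Define
\[
(\phi_a(z),\ \bar\eta_a)=
\begin{cases}
(e^{z/a!},\ 0)&\text{if }a\notin F,\\
(1,\ 1)&\text{if $a\in F$ is a loop},\\
(1+z,\ \rho_a)&\text{if $a\in F$ is a set}.
\end{cases}
\]
There are $\dv'!/\prod_a(X_a!\,a!^{X_a})$ configurations with $X_a$ blocks of each type $a$, provided that $\sum X_aa=\dv'$. Hence
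\begin{equation}\label{eq:Z}
Z_F(\dv'):=[x^{\dv'}]\prod_a\phi_a(x^a)=\frac{M'!}{(M'/k)!\,k!^{M'/k}\,\dv'!}\;s(\dv').
\end{equation}
When $F$ is the whole list, this is $\Num(\dv')$. Finally, put
\[
\nu(S)=\frac{(k-1)!\,\dv^S}{S!\,M^{k-1}},\qquad b_v=\sum_S\nu(S)\bar\eta_{S+v},\qquad
\sigma_a=\sum_va_vb_v-\frac{k-1}M\sum_vd_vb_v .
\]
Both $b_v$ and $\sigma_a$ are $\tO(1/n)$. As $\nu(S)=\tO(n^{-2})$, adding one type to $F$ changes them by $\tO(\eps)$.

Call $\dv'$ \emph{near} if $0\le\dv'\le\dv$ and $M'=M-jk$ with $j$ bounded by an absolute constant. Each step below uses the earlier steps with a slightly larger constant. By \cite[Proposition 2.2(ii)]{KLW}, a sequence is the degree sequence of a $k$-graph if $k\mid M'$, $20k<n$ and $k\Delta^{1+1/(k-1)}\le M'/2$. So $s(\dv')>0$ for near $\dv'$.

\begin{lemma}\label{l:ratio}
If $\dv'$ is near and $a\le\dv'$ is a type, then $s(\dv'-a)/s(\dv')=1+\sigma_a+\tO(\eps)$.
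\end{lemma}

\begin{proof}
\emph{An upper bound.} We adapt the switching of \cite[Lemma 2.3]{KLW}. Fix $k$ ordered points of type $a$, and take an admissible configuration on the other points. Choose a random sequence of $k-1$ distinct blocks and order each at random. Write them as rows below the fixed points, and replace the rows of this $k\times k$ array by its columns.

The probability that two points in different rows share a cell is $O(k^4\Delta/M)$. The probability that a column has the type of an old block is $O(k\Delta(k\Delta/M)^{k-1})$. Both are $\tO(1/n)$. If neither event occurs, the new configuration is admissible. Indeed, the columns are sets; and if $F$ contains a set, then the second row is not a loop, so the columns have distinct types.

There are $(M'/k-1)_{k-1}k!^{k-1}$ choices, and each outcome arises in at most $(k-1)!^k$ ways. The ratio of these numbers is asymptotic to $\binom{M'-1}{k-1}$, which is the ratio of the total numbers of configurations. Therefore
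\begin{equation}\label{eq:apriori}
s(\dv'-a)\le2s(\dv').
\end{equation}

\emph{Two identities.} Let $\eta_a(\dv')$ be the probability that a uniform admissible configuration for $\dv'$ becomes inadmissible when a new block of type $a$ is added. This equals $\bar\eta_a$ unless $a$ is a set in $F$. In that case it is the expected number of blocks of type $a$, so
\begin{equation}\label{eq:eta}
\eta_a(\dv')=(\dv')_a\binom{M'-1}{k-1}^{-1}\frac{s(\dv'-a)}{s(\dv')}\bigl(1-\eta_a(\dv'-a)\bigr),
\end{equation}
interpreted as $0$ if $a\not\le\dv'$. By \eqref{eq:apriori}, this is at most $3\rho_a$.

Now suppose that $\dv^*+\ve_v$ is near, and let $S$ record the cells of $k-1$ distinct random points of $\dv^*$. Exposing the block of one point in cell $v$ gives
\begin{equation}\label{eq:move}
s(\dv^*+\ve_v)=\bigl(1-b_v(\dv^*)\bigr)\,\ex\, s(\dv^*-S),\qquad
b_v(\dv^*):=\frac{\ex\bigl[s(\dv^*-S)\,\eta_{S+v}(\dv^*-S)\bigr]}{\ex\, s(\dv^*-S)} .
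\end{equation}
The factor $\ex\,s(\dv^*-S)$ does not depend on $v$.

\emph{First iteration.} The denominator in \eqref{eq:move} is at least $s(\dv^*+\ve_v)$. So \eqref{eq:apriori} gives $b_v(\dv^*)\le2\,\ex\,\eta_{S+v}(\dv^*-S)=\tO(1/n)$. Any two types $a,a'\le\dv'$ are joined by at most $k$ moves of one unit, through types bounded by $\dv'$. Applying \eqref{eq:move} along such a path gives $s(\dv'-a)/s(\dv'-a')=1+\tO(1/n)$. Applying it with $\dv^*=\dv'-\ve_v$ then gives
\[
s(\dv'-a)/s(\dv')=1+\tO(1/n).
\]

\emph{Second iteration.} If $a$ has sum $O(k)$, then $1-O(k^2/\delta)\le(\dv')_a/\dv^a\le1$. Hence the probability of $S$ in \eqref{eq:move} is $\nu(S)(1+\tO(1/\Delta))$. By \eqref{eq:eta} and the first iteration, $\eta_a(\dv')=\bar\eta_a(1+\tO(1/\Delta))$. Thus
$b_v(\dv^*)=b_v(1+\tO(1/\Delta))=b_v+\tO(\eps)$.
The same paths now show that
\[
s(\dv'-a)=\kappa\Bigl(1+\sum_va_vb_v+\tO(\eps)\Bigr),
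\]
with $\kappa$ independent of $a$. Substituting this into \eqref{eq:move} with $\dv^*=\dv'-\ve_v$ gives
$s(\dv')=\kappa\bigl(1+\frac{k-1}M\sum_ud_ub_u+\tO(\eps)\bigr)$. The lemma follows.
\end{proof}

The same correction appears at the saddle point.

\begin{lemma}\label{l:saddle}
The function $x^{-\dv}\prod_a\phi_a(x^a)$ on $x>0$ attains its minimum, $Y_F$ say, at a point where $x^a=\rho_a(1+\sigma_a+\tO(\eps))$ for all types $a$.
\end{lemma}

\begin{proof}
The logarithm of the function is convex in $\log x$, so it suffices to find a critical point. The equations are
\[
d_v=\frac{x_v\|x\|_1^{k-1}}{(k-1)!}\bigl(1-b_v^*(x)\bigr),\qquad
b_v^*(x)=\sum_S\frac{(k-1)!\,x^S}{S!\,\|x\|_1^{k-1}}\,\eta^*_{S+v},
\]
where $\eta_a^*$ is $\bar\eta_a$ with $\rho_a$ replaced by $x^a/(1+x^a)$. For $y\in[0,1/(2k)]^n$, let $x(y)$ solve these equations with $y_v$ in place of $b_v^*(x)$. Then $x_v(y)$ is proportional to $d_v/(1-y_v)$, and
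\begin{equation}\label{eq:xy}
x(y)^a=\rho_a\prod_v(1-y_v)^{-a_v}\Bigl(\sum_v\frac{d_v}{M(1-y_v)}\Bigr)^{1-k}.
\end{equation}
It follows that $b_v^*(x(y))=b_v\bigl(1+O(k\|y\|_\infty)+\tO(1/n)\bigr)$. By Brouwer's theorem, $y\mapsto b^*(x(y))$ has a fixed point. It satisfies $y_v=\tO(1/n)$, and hence $y_v=b_v+\tO(n^{-2})$. Now expand \eqref{eq:xy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
Lemma~\ref{l:saddle} for the whole list gives a solution of \eqref{eq:beta}, with $\lambda_K=\rho_K(1+\tO(1/n))$. We follow $P_F=Z_F(\dv)/Y_F$ as $F$ grows. Its final value is $\Num(\dv)e^{-H}$. By \eqref{eq:Z}, and \eqref{eq:xy} with $y=0$, its initial value is
\[
P_\emptyset=\sqrt k\,\frac{\gamma(M)}{\gamma(m)}\prod_v\frac1{\sqrt{2\pi d_v}\,\gamma(d_v)} .
\]

Let $a$ be the first type outside $F$, and let $F'=F\cup\{a\}$. Let $X$ count the blocks of type $a$ in a uniform $F$-admissible configuration for $\dv$. Put $z=\rho_a(1+\sigma_a)/a!$ and $\vartheta_{ja}=(\dv)_{ja}/\dv^{ja}=1+\tO(1/\Delta)$. By \eqref{eq:Z} and Lemma~\ref{l:ratio}, for $j\le4$,
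\[
\ex(X)_j=\frac{Z_F(\dv-ja)}{a!^j\,Z_F(\dv)}=z^j\vartheta_{ja}\bigl(1+\tO(\eps)\bigr).
\]
The ratio $Z_{F'}(\dv)/Z_F(\dv)$ is $\pr(X=0)$ for a loop and $\pr(X\le1)$ for a set. Since $z^2$ and $z/\Delta$ are $\tO(\eps)$, the Bonferroni inequalities give
\begin{align*}
\pr(X=0)&=1-\ex X+\tfrac12\ex(X)_2+O(z^3)=e^{-z}\exp\bigl(z(1-\vartheta_a)+\tO(z\eps)\bigr),\\
\pr(X\le1)&=1-\tfrac12\ex(X)_2+\tfrac13\ex(X)_3+O(z^4)=(1+z)e^{-z}\exp\bigl(\tfrac12z^2(1-\vartheta_{2a})+\tO(z^2\eps)\bigr).
\end{align*}
The ratio $Y_{F'}/Y_F$ lies between the values of the quotient of the two functions at their two minimisers. By Lemma~\ref{l:saddle}, it is $e^{-z+\tO(z\eps)}$ for a loop and $(1+z)e^{-z+\tO(z^2\eps)}$ for a set. Summing over all steps and using \eqref{eq:rho}, we obtain
\[
\log\frac{\Num(\dv)e^{-H}}{P_\emptyset}=\sum_{a\text{ loop}}\frac{\rho_a}{a!}(1-\vartheta_a)+\frac12\sum_K\rho_K^2(1-\vartheta_{2K})+\tO(1/n).
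\]
The first sum is unchanged if we include the sets, so it equals $m(1-(M)_k/M^k)=\frac{k-1}2+\tO(1/n)$. By \eqref{eq:rho}, the second sum is $J+\tO(1/n)$, where $J=\sum_K\rho_K^2\sum_{v\in K}1/d_v$.

It remains to compute $\det\Sigma$. Since $\Sigma_{vv}=d_v-\sum_{K\ni v}\lambda_K^2$, we have $\prod\Sigma_{vv}=e^{-J+\tO(1/n)}\prod d_v$. For $u\ne v$ we have $\Sigma_{uv}=(1+\tO(1/n))(k-1)d_ud_v/M$. So the correlation matrix of $\Sigma$ is $I+(k-1)yy^T+E$, where $y_v=\sqrt{d_v/M}$, the trace of $E$ is $1-k$, and the operator norm of $E$ is $\tO(1/n)$. Its determinant is
\[
k\det\Bigl(I+\bigl(I-\tfrac{k-1}kyy^T\bigr)E\Bigr)=k\,e^{1-k+\tO(1/n)} .
\]
Therefore $\Num(\dv)=(1+\tO(1/n))\,ke^H\det(2\pi\Sigma)^{-1/2}\prod\gamma(d_v)^{-1}$. Since $\log(\gamma(m)/\gamma(m-d_v))=O(d_v/m^2)$, the other factors in \eqref{eq:formula} contribute $1+O(k/m)=1+\tO(1/n)$.
\end{proof}

\section{Sparse hypergraphs with large edges}\label{s:large}

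\subsection{The entropy function}

Let $p\in[0,1]^n$ have sum $k$, and suppose that $V=V(p)$ exceeds a large constant. Write $\bar x=1-x$ for scalars $x$, and put $r(p)=g(p)-\frac12\log(2\pi V(p))$. On the space $\mathcal H$ of complex vectors with sum $0$ we use the norm $\|y\|=\|y\|_1/V+\|y\|_\infty$.

\begin{lemma}\label{l:analytic}
\begin{itemize}
\item[(i)] The function $r$ extends analytically to the ball of radius $1/40$ about $p$ in $p+\mathcal H$, and is $O(1/V)$ there.
\item[(ii)] Under $\mu_p$, the covariance of the indicators of $i\ne j$ is $\Gamma_{ij}=-(1+O(1/V))\,p_i\bar p_ip_j\bar p_j/V$.
\item[(iii)] $\max_K\mu_p(K)=O(\sqrt Ve^{-V})$, and $\mu_p$ is positive on the same $k$-sets as $\nu_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(u)$ be the polynomial $\nu_u(|K|=k)$. With $z=e^{\mathrm i\theta}-1$, its derivative in a set $I$ of at most two variables is
\[
\partial_If(u)=\frac1{2\pi}\int_{-\pi}^{\pi}z^{|I|}e^{-\mathrm ik\theta}\prod_{i\notin I}(1+u_iz)\,d\theta .
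\]
Let $u\in p+\mathcal H$ with $\|u-p\|\le1/10$. Then $k-\sum|u_i|^2\ge3V/4$, $|V(u)-V|\le V/4$ and $\sum|u_i\bar u_i|=O(V)$, where $\bar u_i=1-u_i$. Since $|1+y|\le\exp(\operatorname{Re}y+|y|^2/2)$, the integrand has modulus at most
\[
C\exp\Bigl(-\bigl(k-\textstyle\sum|u_i|^2\bigr)(1-\cos\theta)\Bigr)\le Ce^{-V\theta^2/10}.
\]
The function $\log(1+u_iz)-\mathrm iu_i\theta$ vanishes at $u_i=0$ and $u_i=1$, so its Taylor coefficients and remainders in $\theta$ carry a factor $u_i\bar u_i$. Hence for $|\theta|\le V^{-1/3}$ the integrand equals
\[
(\mathrm i\theta)^{|I|}e^{-V(u)\theta^2/2}\bigl(1+\alpha_1\theta+\alpha_3\theta^3+O(\theta^2+V^2\theta^6)\bigr),
\]
with $\alpha_1=O(1)$ and $\alpha_3=O(V)$ independent of $\theta$. Odd terms integrate to zero, so
\begin{equation}\label{eq:f}
f(u)=\frac{1+O(1/V)}{\sqrt{2\pi V(u)}},\qquad a_i(u):=\partial_i\log f=O(1/V),\qquad\partial_i\partial_j\log f=-\frac{1+O(1/V)}{V(u)} .
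\end{equation}

The marginals of $\nu_u$ conditioned on size $k$ are $u+\Phi(u)$, where $\Phi_i=u_i\bar u_ia_i$. They sum to $k$ identically, so $\Phi$ takes values in $\mathcal H$. Also $\|\Phi\|=O(1/V)$. By Cauchy's estimate, $\Phi$ has Lipschitz constant $O(1/V)$ on the ball of radius $1/20$. For $\|p'-p\|\le1/40$, the map $u\mapsto p'-\Phi(u)$ is therefore a contraction of that ball. Its fixed point $u$ is analytic in $p'$, and
\[
p_i'=u_i(1+\bar u_ia_i),\qquad 1-p_i'=\bar u_i(1-u_ia_i).
\]
If $p'\in[0,1]^n$, these equations show that $u\in[0,1]^n$. So $\mu_{p'}$ is the conditioned law $\nu_u$, and
\[
g(p')=-\log f(u)-\sum_i\bigl(p_i'\log(1+\bar u_ia_i)+(1-p_i')\log(1-u_ia_i)\bigr).
\]
The right side is analytic. In the $i$th summand the terms linear in $a_i$ cancel, leaving $O(|u_i\bar u_i|/V^2)$. Also $V(u)-V(p')=O(\|\Phi\|_1)=O(1)$. Together with \eqref{eq:f}, this gives (i).

Now take $p'=p$. Differentiating the $i$th marginal with respect to $\log(u_j/\bar u_j)$ gives $\Gamma_{ij}=u_i\bar u_iu_j\bar u_j\,\partial_i\partial_j\log f$, and (ii) follows. Finally, $\mu_p(K)\le f(u)^{-1}\prod(1-u_i\bar u_i)$, and $u$ has its zeros and ones in the same places as $p$. This gives (iii).
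\end{proof}

Suppose that $p\in(0,1)^n$, and write $\mu_p(K)\propto e^{y_K}$. On the hyperplane $\sum p_i=k$, Legendre duality shows that $-\operatorname{Ent}(\mu_p)$ has gradient $y$. Its Hessian is the inverse of the covariance matrix $\Gamma$ on vectors with sum $0$. Hence $\partial_ig=y_i-\log(p_i/\bar p_i)$, up to a common constant. With $\xi=\ve_K-p$ and $K$ drawn from $\mu_p$, we get two exact identities:
\begin{equation}\label{eq:exact}
\log\frac{\mu_p(K)}{\nu_p(K)}=g(p)+\nabla g(p)\cdot\xi,\qquad
\ex\,\nabla^2g(p)[\xi,\xi]=(n-1)-n=-1 .
\end{equation}

\begin{lemma}\label{l:g}
Let $p^0=(k/n,\dots,k/n)$. Then $g(p)-g(p^0)=\bigl(\frac12+O(1/V)\bigr)\log\bigl(V(p)/V(p^0)\bigr)$.
\end{lemma}

\begin{proof}
For $p\in(0,1)^n$, exchanging $i$ and $j$ gives $e^{y_i-y_j}=(p_i\bar p_j-\Gamma_{ij})/(p_j\bar p_i-\Gamma_{ij})$. Put $\vartheta=-\Gamma_{ij}/(p_i\bar p_ip_j\bar p_j)$. By Lemma~\ref{l:analytic}(ii),
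\[
\partial_ig-\partial_jg=\log\frac{1+\vartheta\bar p_ip_j}{1+\vartheta p_i\bar p_j}=-\bigl(1+O(1/V)\bigr)\frac{p_i-p_j}V .
\]
Multiply by $(p_i-p_j)/(2n)$ and sum over $i,j$. This shows that the derivatives of $g$ and $\frac12\log V$ in the direction $p-p^0$ agree up to a factor $1+O(1/V)$. Now integrate along the segment from $p^0$ to $p$, on which $V$ is decreasing.
\end{proof}

\subsection{A recursive relation}

A \emph{state at time $t$} is a vector $\dv\in\{0,\dots,t\}^n$ with sum $kt$. We put $p=\dv/t$ and $V=V(p)$. Let $\Pi_t(\dv)\le1$ be the number of $t\times n$ 0-1 matrices with row sums $k$ and column sums $\dv$, divided by $\prod\binom t{d_v}$. Removing the first row gives
\begin{equation}\label{eq:rec}
\Pi_t(\dv)=\sum_K\nu_p(K)\,\Pi_{t-1}(\dv-\ve_K).
\end{equation}
We compare $\Pi_t$ with
\[
G_t(\dv)=\sqrt t\,(1-1/t)^{(t-1)/2}(2\pi V)^{-(t-1)/2}e^{-tr(p)} .
\]

Let $t\ge3$, and consider the step that removes a set $K$ with $\nu_p(K)>0$. Put $\xi=\ve_K-p$ and $L=\sum(1-2p_v)\xi_v$. Checking each coordinate shows that $\|\xi\|_1=2V+L$ and $\|\xi\|_2^2=V+L$. The new state has $p'=p-\xi/(t-1)$, and so
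\begin{equation}\label{eq:Vstep}
\frac{t-1}{t-2}\,V(p')=\frac t{t-1}\,V\cdot\Bigl(1-\frac L{(t-2)V}\Bigr).
\end{equation}
Call the step \emph{regular} if $|L|\le(t-2)V/2$. Then $V(p')\ge3V/8$. By \eqref{eq:NA}, the event $|L|>(t-2)V/2$ has probability at most $2e^{-ctV}$ under both $\mu_p$ and $\nu_p$. For a regular step, define $\Theta$ by
\[
\nu_p(K)\,G_{t-1}(\dv-\ve_K)=\mu_p(K)\,G_t(\dv)\,e^{\Theta}.
\]

\begin{lemma}\label{l:step}
Let $t\ge3$ and $V\ge C$. For regular steps, $\Theta=O(1+|L|/V)$. Moreover, under $\mu_p$,
\[
\ex\bigl[e^{j\Theta};\ \text{regular}\bigr]=1+O\bigl(1/(t^2V)\bigr)\qquad(j=1,2).
\]
\end{lemma}

\begin{proof}
Coordinates with $p_v\in\{0,1\}$ affect nothing, so we delete them and adjust $k$. By \eqref{eq:Vstep},
\[
\log\frac{G_{t-1}(\dv-\ve_K)}{G_t(\dv)}=\frac12\log(2\pi V)-\frac{t-2}2\log\Bigl(1-\frac L{(t-2)V}\Bigr)-(t-1)r(p')+tr(p).
\]
Also $\nabla g\cdot\xi=L/(2V)+\nabla r\cdot\xi$. So the first identity in \eqref{eq:exact} gives
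\[
\Theta=-\frac{t-2}2\log\Bigl(1-\frac L{(t-2)V}\Bigr)-\frac L{2V}-(t-1)\bigl(r(p')-r(p)\bigr)-\nabla r(p)\cdot\xi .
\]
For $i\le3$, the Taylor term and the Taylor remainder of order $i$ of $r$ at $p$, evaluated at $p'$, are $O(\|p'-p\|^i/V)$. This is Cauchy's estimate when $\|p'-p\|\le1/80$. Otherwise it follows from $r(p')=O(1/V)$, which is Lemma~\ref{l:analytic} applied at $p'$.

We have $\|\xi\|\le3+|L|/V$. Put $J=1+|L|/\sqrt V$. Expanding to first order gives $\Theta=O((1+|L|)/V)$, which proves the first assertion and shows that $\Theta=O(J)$. Expanding to third order gives
\[
\Theta=\frac{\Psi}{2(t-1)}+O\Bigl(\frac{J^3}{t^2V}\Bigr),\qquad
\Psi=\frac{L^2}{2V^2}-\nabla^2r(p)[\xi,\xi]=O\Bigl(\frac{J^2}V\Bigr).
\]
Differentiating $\frac12\log V$ twice shows that $\Psi=-\nabla^2g(p)[\xi,\xi]-\|\xi\|_2^2/V$. By \eqref{eq:exact}, $\ex\Psi=0$.

By \eqref{eq:NA}, $\ex\,e^{\alpha J}=O(1)$ for each fixed $\alpha$, once $V$ is large enough. Irregular steps have probability $O(e^{-ctV})$. Hence $\ex[\Theta;\text{regular}]$ and $\ex[\Theta^2e^{2|\Theta|};\text{regular}]$ are both $O(1/(t^2V))$, and the lemma follows.
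\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:matrices}]
The estimate for $g$ is part of Lemma~\ref{l:analytic}. We must show that $\Pi_m(\dv)=(1+O(1/V))G_m(\dv)$, where $V$ now refers to the given sequence.

Define random states $\dv^m=\dv,\dv^{m-1},\dots,\dv^2$ by removing at time $t$ a set drawn from $\mu_{\dv^t/t}$. By \eqref{eq:Vstep}, the quantity $U_t=\frac t{t-1}V(\dv^t/t)$ is a martingale as $t$ decreases, with increments $-tL/((t-1)(t-2))$. Call time $t$ \emph{good} if $|U_t-U_m|\le U_m/2$. At good times, $V/4\le V(\dv^t/t)\le3V$.

Stop the martingale at the first time that is not good. For $t\ge3$ and $|\alpha|\le t/6$, \eqref{eq:NA} shows that the stopped martingale satisfies
\[
\ex\, e^{\alpha(U_t-U_m)}\le\exp\Bigl(C\alpha^2V\sum_{i>t}i^{-2}\Bigr)\le e^{C\alpha^2V/t}.
\]
Taking $\alpha=\pm ct$, we see that it is stopped at time $t$ with probability $O(e^{-ctV})$.

Let $Y_m=1$. Put $Y_{t-1}=Y_te^\Theta$ if time $t$ is good and the step from it is regular, and $Y_{t-1}=0$ otherwise. Lemma~\ref{l:step} gives $\ex Y_t^2=O(1)$. So by the Cauchy--Schwarz inequality,
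\begin{equation}\label{eq:exit}
\ex[Y_t;\ t\text{ is not good}]=O(e^{-ctV})\qquad(t\ge3).
\end{equation}
Lemma~\ref{l:step} also gives $\ex Y_{t-1}=(1+O(1/(t^2V)))\,\ex[Y_t;\ t\text{ is good}]$. Therefore $\ex Y_2=1+O(1/V)$.

Now iterate \eqref{eq:rec}, stopping at the first time that is not good or the first irregular step. Since $\Pi\le1$, we obtain
\[
\frac{\Pi_m(\dv)}{G_m(\dv)}=\ex\Bigl[Y_2\frac{\Pi_2(\dv^2)}{G_2(\dv^2)}\Bigr]+E,\qquad
0\le E\le\sum_{t=3}^m\ex\Bigl[\frac{Y_t}{G_t(\dv^t)}\bigl(\mathbf 1_{t\text{ is not good}}+2e^{-ctV}\bigr)\Bigr].
\]
If $Y_t>0$, then $V(\dv^t/t)$ is of order $V$, so $G_t(\dv^t)\ge(CV)^{-t}$. By \eqref{eq:exit}, $E\le\sum_t(CV)^te^{-ctV}=O(e^{-cV})$. A state at time $2$ with $2j$ entries equal to $1$ has $V(\dv^2/2)=j/2$ and
\[
\Pi_2=\binom{2j}j4^{-j}=(1+O(1/j))\,G_2 .
\]
This proves \eqref{eq:matrices}.

The number $m!\,\Num(\dv)$ counts the matrices with distinct rows. A matrix whose last two rows are equal has $j=0$, so it contributes only to $E$. By symmetry, the proportion of matrices with two equal rows is $O(m^2e^{-cV})$. After decreasing $c$, this settles the case $m\le e^{cV}$.

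Finally, suppose that $m>e^{cV}$ and $\Delta\le\min\{m/2,m^{1-3/k}\}$. Then $k\le2V$, and $|L|\le2k$ always. So the first two steps are always regular, with $\Theta=O(1)$. Apply \eqref{eq:matrices} at times $m$, $m-1$ and $m-2$. The proportion of matrices whose first two rows both equal $K$ is then $O(\mu_p(K)\mu_{p'}(K))$, where $p'=(\dv-\ve_K)/(m-1)$. By \eqref{eq:NA}, $\mu_{p'}(K)\le(\Delta/m)^k\le m^{-3}$. So the proportion with two equal rows is $O(1/m)=O(1/V)$.
\end{proof}

\begin{cor}\label{c:large}
Let $\dv\in\Omega$ with $0<d_v<m$ for all $v$. If $m\le n^{100}$ and $V=V(\dv/m)\ge C\log n$, then \eqref{eq:beta} has a solution and $\Num(\dv)=(1+O(1/V))\tN(\dv)$.
\end{cor}

\begin{proof}
Let $p=\dv/m$ and $y_K=m\mu_p(K)$. By Lemma~\ref{l:analytic}(iii), $\eta:=\sum y_K^2\le e^{-V/2}$. So $y$ is a fractional realisation with entries in $(0,1)$, and $\beta$ exists. Put $H_0(x)=\sum(x_K-x_K\log x_K)$. Then $0\le H_0(x)-\sum h(x_K)\le\sum x_K^2$, and $y$ maximises $H_0$ among fractional realisations. Hence
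\[
H_0(y)-\eta\le H\le H_0(\lambda)\le H_0(y)=m\operatorname{Ent}(\mu_p)+m-m\log m .
\]
Since $\log y_K$ is linear in $\ve_K$,
\[
\eta\ge H_0(y)-H_0(\lambda)=\sum\lambda_K\log(\lambda_K/y_K)\ge\sum\bigl(\sqrt{\lambda_K}-\sqrt{y_K}\bigr)^2 .
\]
Thus each entry of $\Sigma$ differs by $O(\sqrt{m\eta})$ from that of $\sum y_K\ve_K\ve_K^T=m(\Gamma+pp^T)$. By \eqref{eq:NA}, the weights $y_K$ have $W\ge m\min_{u,v} p_u\bar p_v\ge1/m$. So by Lemma~\ref{l:pairs}, the latter matrix has least eigenvalue at least $1/(18nm)$. It follows that the two determinants agree up to a factor $1+O(1/V)$.

Let $\varrho_v=p_v\bar p_v$ and $z_v=\sqrt{\varrho_v/V}$. The correlation matrix of $\Gamma$ annihilates the unit vector $z$. Write it as $I-zz^T+E$, so that $Ez=0$. Then $E_{vv}=\varrho_v/V$, and $E_{uv}=O(\sqrt{\varrho_u\varrho_v}/V^2)$ for $u\ne v$, by Lemma~\ref{l:analytic}(ii). So $E$ has trace $1$ and $\operatorname{tr}E^2=O(1/V)$. Consequently
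\[
\det(\Gamma+pp^T)=\det(I+E)\Bigl(\sum_v\frac{p_vz_v}{\sqrt{\varrho_v}}\Bigr)^2\prod_v\varrho_v=e^{1+O(1/V)}\,\frac{k^2}V\prod_v\varrho_v .
\]
Substitute these estimates into \eqref{eq:formula}, and use
$\binom m{d_v}=\frac{e^{mh(p_v)}}{\sqrt{2\pi m\varrho_v}}\cdot\frac{\gamma(m)}{\gamma(d_v)\gamma(m-d_v)}$.
The result is \eqref{eq:matrices} divided by $m!$.
\end{proof}

\section{Dense hypergraphs}\label{s:dense}

We first prove a local limit theorem for arbitrary edge probabilities.

\begin{prop}\label{p:dense}
Let $1\le k<n$, and include each $k$-set $K$ independently with probability $\lambda_K\in(0,1)$. Let $\Dv$ be the degree sequence, let $\bar m=\sum\lambda_K$, and define $\Sigma$ and $W$ from $w_K=\lambda_K(1-\lambda_K)$. Suppose that $W\ge Cnk^2\log(\bar m+2)$. If $z\in\mathbb Z^n$ has sum divisible by $k$ and $y=z-\ex\Dv$, then
\[
\pr(\Dv=z)=\frac k{\sqrt{\det(2\pi\Sigma)}}\Bigl(e^{-y^T\Sigma^{-1}y/2}+O\bigl(\sqrt{nk^2/W}\bigr)\Bigr).
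\]
\end{prop}

\begin{proof}
Put $\eps=nk^2/W$. Since $n\le W\le\bar m\le2^n$, we have $\eps\log n=O(1)$ and $e^{-n}\le\eps$. Let $\varphi(\theta)=\ex\, e^{\mathrm i\theta\cdot(\Dv-\ex\Dv)}$. Then
\[
\pr(\Dv=z)=(2\pi)^{-n}\int_{(\mathbb R/2\pi\mathbb Z)^n}\varphi(\theta)e^{-\mathrm i\theta\cdot y}\,d\theta,\qquad
|\varphi(\theta)|^2=\prod_K\bigl(1-2w_K(1-\cos\theta_K)\bigr).
\]
In particular $|\varphi|\le e^{-q_\circ/5}$. The integrand is unchanged when $2\pi/k$ is added to every coordinate. So the $k$ disjoint cubes $\max_v|\theta_v-2\pi j/k|_\circ\le1/k$ contribute equally. Outside them, $|\varphi|\le e^{-W/(90k^2)}$ by Lemma~\ref{l:pairs}. This region is negligible, because $\det\Sigma\le\bar m^n$.

In the cube about $0$ we have $q_\circ=q=\theta^T\Sigma\theta$. By Lemma~\ref{l:pairs}, this cube contains the ellipsoid $\mathcal E=\{q\le20n\}$. Moreover,
\[
\int_{q>20n}e^{-q/5}\le e^{-2n}\int e^{-q/10}\le e^{-n}\int e^{-q/2}.
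\]
Let $\theta$ be a centred Gaussian vector with covariance $\Sigma^{-1}$. It now suffices to show that
\begin{equation}\label{eq:goal}
\ex\bigl[\,|\varphi e^{q/2}-1|;\ \mathcal E\,\bigr]=O(\sqrt\eps).
\end{equation}

On $\mathcal E$ all $|\theta_K|\le1$, and Taylor expansion gives $\varphi e^{q/2}=\exp(\mathrm iP_3+O(P_4))$, where
\[
P_3=-\frac16\sum_Kw_K(1-2\lambda_K)\theta_K^3,\qquad P_4=\sum_Kw_K\theta_K^4 .
\]
Lemma~\ref{l:pairs} gives $\ex\,\theta_v^2\le18/W$, and so $\ex\,\theta_K^2\le18k^2/W$. Also $\sum w_K\ex\,\theta_K^2=n$. Hence $\|P_4\|_{L^2}=O(\eps)$.

For any vector $x$, the Cauchy--Schwarz inequality gives $(\nabla P_3\cdot x)^2\le P_4\,q(x)$. So $\nabla P_3^T\Sigma^{-1}\nabla P_3\le P_4$. As $\ex P_3=0$, the Gaussian Poincar\'e inequality gives $\ex P_3^2=O(\eps)$.

Finally, $P_4\le20nk^2\|\theta\|_\infty^2$ on $\mathcal E$, and $\ex\exp(W\|\theta\|_\infty^2/72)\le\sqrt2\,n$. By Jensen's inequality, $\ex[e^{O(P_4)};\mathcal E]\le(\sqrt2\,n)^{O(\eps)}=O(1)$. Since $|\varphi e^{q/2}-1|\le|P_3|+O(P_4)e^{O(P_4)}$ on $\mathcal E$, we obtain \eqref{eq:goal}.
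\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spread}]
Take $c=c_0/100$, with $c_0\le1$ from Proposition~\ref{p:small}. We have $M\ge n$ and $\Lambda=\max e^{\beta_u-\beta_v}\le M^c$.

If $m\ge n^2k^2M^{6c}$, then $W\ge nk^2M^{2c}/8$ by Lemma~\ref{l:W}. Apply Proposition~\ref{p:dense} with $z=\dv$, and then \eqref{eq:entropy}. Since $d_v\ge W$ and $m-d_v\ge W$, the remaining factors in \eqref{eq:formula} are $1+O(n/W)$.

Otherwise $M\le n^5M^{6c}$, so $M\le n^6$ and $\Lambda\le n^{6c}$. Exchanging $u$ and $v$ shows that $d_u\le\Lambda d_v$ and $m-d_u\le\Lambda(m-d_v)$. If $k\le n^{c_0/4}$, then Proposition~\ref{p:small} applies. If $k>n^{c_0/4}$, then $V(\dv/m)\ge k/(2\Lambda)\ge M^c$, and Corollary~\ref{c:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degrees}]
Let $p=\dv/m$. Since $d\le\Delta$, we have $k\le n/3$ and $m\le N/2$. By \eqref{eq:NA}, $m\mu_p(K)\le3^{-k}$. So \eqref{eq:beta} has a solution for the vector $t\dv$, for every $t\in(0,1]$. Write $x_v=e^{\beta_v}$.

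Suppose that $x^K\le\frac12$ for all $K$, as is the case for small $t$. Then $\lambda_K\le x^K\le\frac32\lambda_K$. The distribution proportional to $x^K$ thus has marginals at most $\frac32p_v\le\frac12m^{-1/k}$. By \eqref{eq:NA},
\begin{equation}\label{eq:codeg}
\sum_{K\supseteq T}x^K\le\tfrac32m\prod_{v\in T}\tfrac32p_v .
\end{equation}
In particular $x^K\le\frac32 2^{-k}<\frac12$. By continuity, the supposition holds for all $t\le1$. From now on $t=1$.

The marginals are at most $\frac12$, so \eqref{eq:NA} shows that the sets containing $v$ but not $u$ have $\sum x^K\ge d_v/2$. Exchanging $u$ and $v$ gives $x_u/x_v\le3d_u/d_v$. Part (b), with a smaller $c$, now follows from Theorem~\ref{t:spread}.

For (a), note that $V(p)\ge2k/3$. By Corollary~\ref{c:large} we may assume that $m>n^{100}$. Call $v$ \emph{light} if $d_v\le n^{10}$, and \emph{heavy} otherwise. There are at least $2k$ heavy vertices. We estimate $\pr(\Dv=\dv)$ by first exposing the edges that contain light vertices.

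\emph{Light vertices.} Call a $k$-set \emph{bad} if it contains a light vertex and another vertex of degree at most $\sqrt m$. By \eqref{eq:codeg}, the expected number of bad edges is $O(n^{12}/\sqrt m)=O(n^{-38})$. Also $\lambda_K\le d_vm^{-2/3}$ for all $v\in K$.

For light $v$, let $X_v$ count the edges at $v$ that are not bad. These variables are independent of each other and of the bad edges. Each $X_v$ is within total variation distance $\sum_{K\ni v}\lambda_K^2+O(n^{-38})=O(n^{-38})$ of a Poisson variable with mean $d_v$. The largest point probability of that Poisson variable is attained at $d_v$, and equals $\pi_v=1/(\sqrt{2\pi d_v}\,\gamma(d_v))\ge cn^{-5}$. Put $P=\prod_{v\text{ light}}\pi_v$. It follows that all light degrees are correct and there is no bad edge with probability $(1+O(n^{-32}))P$. They are all correct and there is a bad edge with probability $O(n^{-38}P)$.

\emph{Heavy vertices.} Let $\Dv'$, $\Sigma'$, $q'$ and $W'_{uv}$ refer to the $k$-sets of heavy vertices. These sets have total weight $\sum w_K\ge m/2$. Since $w_K\ge\frac49x^K$, another use of \eqref{eq:NA} gives $W'_{uv}\ge\min\{d_u,d_v\}/7$. Let vertex $1$ have maximum degree. By Lemma~\ref{l:pairs}, $(\theta_v-\theta_1)^2\le14q'(\theta)/d_v$. Averaging the inequality $k|\theta_1|\le|\theta_K|+\sum_{v\in K}|\theta_v-\theta_1|$ with weights $w_K$ gives $\theta_1^2=O(n^2q'(\theta)/m)$. Therefore
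\begin{equation}\label{eq:heavy}
\Sigma'\succeq cn^{-3}\diag(d_v:v\text{ heavy}).
\end{equation}

Given the exposed edges, with the light degrees correct, we need $\Dv'$ to equal a certain vector $z$ whose sum is divisible by $k$. By Proposition~\ref{p:dense}, this always has probability $O(k\det(2\pi\Sigma')^{-1/2})$. Suppose that there is no bad edge. Then $y=z-\ex\Dv'$ has entries $O(n^{11})$ at vertices of degree greater than $\sqrt m$, and $O(n^{-38})$ elsewhere. So $y^T\Sigma'^{-1}y=O(n^{-24})$ by \eqref{eq:heavy}. Proposition~\ref{p:dense} now gives
\[
\pr(\Dv=\dv)=\bigl(1+O(n^{-3})\bigr)\,kP\det(2\pi\Sigma')^{-1/2}.
\]

By \eqref{eq:codeg}, the $(u,v)$ entries of $\Sigma$ and of $\Sigma'\oplus\diag(d_v:v\text{ light})$ differ by $O(n^{-39}\sqrt{d_ud_v})$. So \eqref{eq:heavy} shows that their determinants agree up to a factor $1+O(n^{-3})$. The factors $\gamma(d_v)^{-1}$ for light $v$ are contained in $P$. The other correction factors in \eqref{eq:formula} contribute $1+O(n^{-9})$. Part (a) follows from \eqref{eq:entropy}.
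\end{proof}

\section{The two models}\label{s:models}

We have $\mathcal P\approx\mathcal Q$ if and only if, for each fixed $\eps>0$, the set where $|\log(\pr_{\mathcal P}/\pr_{\mathcal Q})|>\eps$ has probability $n^{-\omega(1)}$ in both spaces. So the relation is transitive, and we may pass to subsequences when proving or refuting it. Complementing the edge set respects all three spaces, so we assume that $m\le N/2$.

The space $\cB$ is a product of $\operatorname{Bin}(A,m/N)$ laws, conditioned on an event whose probability is of order $M^{-1/2}$. The sum of $\lfloor n/2\rfloor$ of these binomials has all point probabilities $O(M^{-1/2})$. Hence any $\lceil n/2\rceil$ coordinates of $\cB$ have density $O(1)$ with respect to the product law. Single coordinates of $\cB$ and of $\cD$ are hypergeometric with mean $d$.

\begin{lemma}\label{l:BT}
Let $\tau=k^2/n$ and $\Xi=m\log(1+1/(\tau m))$. If $k\ge2$ and $\Xi=\omega(1)\log n$, then $\cB\approx\cT$. The converse holds if $3\le k\le n-3$, $m\ge2$ and $M\to\infty$.
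\end{lemma}

\begin{proof}
Let $\psi(j)$ be $-\log\binom{N-A}{m-j}$ minus the affine function that agrees with it at $j_0$ and $j_0+1$. We allow the value $+\infty$. Put $U=\sum\psi(d_v)$, so that $\pr_\cT/\pr_\cB\propto e^{-U}$. Where it is finite, the second difference of $\psi$ at $j$ is
\begin{equation}\label{eq:second}
\log\Bigl(1+\frac1{m-j}\Bigr)+\log\Bigl(1+\frac1{N-A-m+j}\Bigr)\ge\frac1{m+1}.
\end{equation}

\emph{Sufficiency.} We have $1/\tau\ge\Xi=\omega(1)\log n$. If $d\le n^{-1/4}$, choose $b$ in Lemma~\ref{l:conc} with $b^2=o(\Xi/\log n)$. Otherwise $m\ge n^{1/4}$ and $b^2/m\le n^{-1/5}$. In both cases $d+b=o(m)$. So on $[d-b,d+b]$ the second difference is at most $4/m$, and $0\le\psi\le2Q/m$.

Let $U'\le U$ be obtained by omitting the terms with $|d_v-d|>b$, and let $u_0$ be its mean under the product law. Apply Lemma~\ref{l:conc}(ii) to each half of the coordinates. For fixed $\eps>0$, uniformly in $t\ge\eps$,
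\[
\pr_\cB(|U'-u_0|\ge t)\le C\exp\Bigl(-\frac{ctm}{b^2}\log\Bigl(1+\frac{tb^2}{4\tau m}\Bigr)\Bigr)=n^{-t\omega(1)} .
\]
Also $\pr_\cB(U\ne U')=n^{-\omega(1)}$. Hence $\ex_\cB\bigl[1+e^{u_0-U};\ |U-u_0|>\eps\bigr]=n^{-\omega(1)}$ for every fixed $\eps$. This gives $\ex_\cB\, e^{u_0-U}\to1$ and $\cB\approx\cT$.

\emph{Necessity.} Suppose that $\Xi=O(\log n)$. It suffices to show that $\pr_\cB(|U-u|\ge1/4)\ge n^{-O(1)}$ for every real $u$.

First let $\tau m=O(1)$. Then $m=O(\log n)$ and $M^2/n=O(m)$. Let $\Omega_j$ be the set of sequences in $\Omega$ with $j$ entries equal to $2$ and all others at most $1$. Direct counting gives $\pr_\cB(\Omega_0)\ge e^{-M^2/n}=n^{-O(1)}$ and
\[
\frac{\pr_\cB(\Omega_m)}{\pr_\cB(\Omega_0)}=\frac{(M)_{2m}}{m!\,(n-M+m)_m}\Bigl(\frac{A-1}{2A}\Bigr)^m\ge(c\tau m)^m\ge n^{-O(1)} .
\]
As $U=0$ on $\Omega_0$ and $U\ge1/2$ on $\Omega_m$, we are done.

Now let $\tau m\to\infty$. Then $1/\tau\sim\Xi=O(\log n)$, and so $k\to\infty$. Form $\lfloor n/2\rfloor$ disjoint pairs of vertices. Call a pair \emph{active} if its degree sum $s$ satisfies $\max\{2,d\}\le s\le3A/2$. A pair is active with probability at least $c\min\{1,d^2\}$, by Poisson approximation if $d=O(1)$ and by Chebyshev's inequality if $d\to\infty$. So with probability at least $1/n$ there are at least $\ell=cn\min\{1,d^2\}$ active pairs. Note that $\ell\to\infty$.

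Condition on the pair sums, which makes the pairs independent. Write the degrees in an active pair as $s/2\pm y$ with $y\ge0$. The split is symmetric hypergeometric, with variance of order $s$. So there is a number $\alpha$ such that the events $y^2\le\alpha$ and $y^2\ge\alpha+cs$ each have probability at least $c$. This is immediate for bounded $s\ge2$, and follows from the central limit theorem for $s\to\infty$. Thus we can expose auxiliary randomness after which, with probability $2c$, the variable $y$ is uniform on two values, one from each event. Otherwise $y$ is determined. Expose the inactive pairs as well.

With probability at least $1/(2n)$ overall, at least $c\ell$ pairs remain undetermined. If some possible contribution to $U$ is infinite, then $U=\infty$ with conditional probability at least $1/2$. Otherwise \eqref{eq:second} shows that $U$ is a constant plus a sum of at least $c\ell$ independent random signs, with coefficients at least $\kappa=c(1+d)/m$. Here $\ell\kappa$ has order $\min\{k,\tau m\}\to\infty$, and $\ell\kappa^2$ has order $\tau$.

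By the contraction principle \cite[Theorem 4.4]{LT}, lowering the coefficients to $\kappa$ at most doubles the probability that the sum has modulus at least $1$. Stirling's formula then bounds this probability below by $ce^{-C/\tau}=n^{-O(1)}$. The sum is symmetric, so the claim follows.
\end{proof}

\begin{lemma}\label{l:DT}
If $k\to\infty$, $k\le n/2$ and $2\le m\le k^{60}$, then $\cD\approx\cT$.
\end{lemma}

\begin{proof}
Let $\pr_0$ be the product of $n$ laws $\operatorname{Bin}(m,k/n)$. Put $V_0=k(1-k/n)$ and $\zeta=\sum(d_v-d)^2/(mV_0)$, so that $V(\dv/m)=V_0(1-\zeta/m)$. The hypergeometric and binomial point probabilities agree up to a factor $1+O(m^2/A)$, and $A=n^{\omega(1)}$. Hence $\pr_\cT(\dv)\sim\sqrt{2\pi mV_0}\,\pr_0(\dv)$ uniformly on $\Omega$.

We have $\binom Nm\sim N^m/m!$ and $N^{-m}\prod\binom m{d_v}=e^{mg(p^0)}\pr_0(\dv)$. So if $\Delta\le m$ and $\zeta\le3m/4$, Theorem~\ref{t:matrices} and Lemma~\ref{l:g} give
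\begin{equation}\label{eq:DT}
\pr_\cD(\dv)=\pr_\cT(\dv)\Bigl(\frac{m-1}{m-\zeta}\Bigr)^{(m-1)/2}e^{o(1)+O(\zeta/k)} .
\end{equation}
The ratio is $1+O(\eps)+o(1)$ when $|\zeta-1|\le\eps\le1/2$. For $\zeta>3m/4$, the bound $\Pi_m\le1$ gives $\pr_\cD\le2e^{mg(p^0)}\pr_0\le k^{O(m)}\pr_0$. Thus both $\pr_\cD$ and $\pr_\cT$ are at most $n^{O(1+\zeta)}\pr_0$ throughout $\Omega$.

Take $b=M^{1/4}$ if $d\le n^{-1/4}$. By Lemma~\ref{l:conc}(i), the box has probability $1-n^{-\omega(1)}$ in $\cD$ and in $\cT$. On $\Omega$ we have $\sum Q(d_v)-n\ex_0Q(d_1)=(\zeta-1)mV_0$. Truncating $Q$ to $[d-b,d+b]$ changes $n\ex_0Q(d_1)$ by $o(1)$. So Lemma~\ref{l:conc}(ii) gives, uniformly for $t\ge\eps$,
\[
\pr_0\bigl(\dv\in\Omega\cap\text{box},\ |\zeta-1|\ge t\bigr)\le2\exp\Bigl(-\frac{ctM}{b^2}\log\Bigl(1+\frac{tb^2}{4d}\Bigr)\Bigr)=n^{-t\omega(1)} .
\]
Summing over $t=\eps,\eps+1,\dots$, we see that $|\zeta-1|\le\eps$ with probability $1-n^{-\omega(1)}$ in both spaces. Now \eqref{eq:DT} completes the proof.
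\end{proof}

\begin{lemma}\label{l:verysparse}
Let $3\le k\le n^{1/10}$ and $2\le m\le\sqrt n$. If $m\to\infty$, then $\cD\approx\cB$. If $k$ and $m$ are constant, then $\cD\not\approx\cB$ and $\cD\not\approx\cT$.
\end{lemma}

\begin{proof}
Let $s(\dv)$ be the proportion of configurations with no loop and no repeated type. Since $M^2/A\to0$, we have $\pr_\cB(\dv)\sim M!/(n^M\dv!)$ uniformly. Also $\binom Nm\sim n^M/(k!^m\,m!)$. So \eqref{eq:Z} gives $\pr_\cD(\dv)=(1+o(1))s(\dv)\pr_\cB(\dv)$ uniformly on $\Omega$.

Let $Y=\sum\binom{d_v}2$ be the number of pairs of points in a common cell. A loop requires one such pair to lie in a block. A repeated set requires two such pairs, each split between the same two blocks. So $0\le1-s(\dv)=O(Y/m+Y^2/m^2)$. Suppose that $m\to\infty$. As $nd^2\le mn^{-3/10}$, Lemma~\ref{l:conc} with $b=m^{1/4}$ gives $\pr_\cB(Y\ge\eps m)=n^{-\omega(1)}$ for every fixed $\eps>0$. Hence $\cD\approx\cB$.

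If $k$ and $m$ are constant, then $\pr_\cB(\Omega_0)\to1$ and $\pr_\cB(\Omega_1)$ has order $1/n$. On $\Omega_1$ we have $\pr_\cD/\pr_\cB\to1-\frac{k-1}{km-1}$, while $\pr_\cT/\pr_\cB\to1-\frac1m$ by \eqref{eq:second}. The first limit differs from both $1$ and the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We start with (b). Complementing each edge respects $\cD$ and $\cT$, so we may assume that $k\le n/2$. Necessity follows from Lemma~\ref{l:verysparse}. Suppose that $km\to\infty$. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item Either $m$ is bounded, or $k>n^{1/10}$ and $m\le n^6$. Then Lemma~\ref{l:DT} applies.
\item Either $m>n^6$, or $k\le n^{1/10}$ and $m>n^{5/2}$. Then (K3) applies.
\item We have $k\le n^{1/10}$, $m\to\infty$ and $m\le n^{5/2}$. Then $\cB\approx\cT$ by Lemma~\ref{l:BT}. Also $\cD\approx\cB$, by (K2) if $m>\sqrt n$ and by Lemma~\ref{l:verysparse} otherwise.
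\end{itemize}
This proves (b). The statement for $k\in\{2,n-2\}$ follows from (K1) and Lemma~\ref{l:BT}.

If $\min\{k,n-k\}m\to\infty$, then (a) follows from (b) and Lemma~\ref{l:BT}. Otherwise we may assume that $m$ and one of $k$ and $n-k$ are constant, so the condition in (a) fails. If $k$ is constant, then $\cD\not\approx\cB$ by Lemma~\ref{l:verysparse}. If $n-k$ is constant, then under $\cB$ the entry $d_1$ is asymptotically Poisson with mean $m$, whereas $d_1\le m$ always holds under $\cD$. So again $\cD\not\approx\cB$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BH} A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, \emph{Random Structures Algorithms} 42 (2013), 301--348.
\bibitem{BKS} M. Bayati, J. H. Kim and A. Saberi, A sequential algorithm for generating random graphs, \emph{Algorithmica} 58 (2010), 860--910.
\bibitem{Bl} J. H. Blanchet, Efficient importance sampling for binary contingency tables, \emph{Ann. Appl. Probab.} 19 (2009), 949--982.
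\bibitem{BG} V. Blinovsky and C. Greenhill, Asymptotic enumeration of sparse uniform linear hypergraphs with given degrees, \emph{Electron. J. Combin.} 23(3) (2016), P3.17.
\bibitem{BLR} H. Boistard, H. P. Lopuha\"a and A. Ruiz-Gazen, Approximation of rejective sampling inclusion probabilities and application to high order correlations, \emph{Electron. J. Stat.} 6 (2012), 1967--1983.
\bibitem{CM} E. R. Canfield and B. D. McKay, Asymptotic enumeration of dense 0-1 matrices with equal row sums and equal column sums, \emph{Electron. J. Combin.} 12 (2005), R29.
\bibitem{CDHL} Y. Chen, P. Diaconis, S. P. Holmes and J. S. Liu, Sequential Monte Carlo methods for statistical analysis of tables, \emph{J. Amer. Statist. Assoc.} 100 (2005), 109--120.
\bibitem{GIMM} C. Greenhill, M. Isaev, T. Makai and B. D. McKay, Degree sequences of sufficiently dense random uniform hypergraphs, \emph{Combin. Probab. Comput.} 32 (2023), 183--224. Numbering as in arXiv:2106.08100.
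\bibitem{GMW} C. Greenhill, B. D. McKay and X. Wang, Asymptotic enumeration of sparse 0-1 matrices with irregular row and column sums, \emph{J. Combin. Theory Ser. A} 113 (2006), 291--324.
\bibitem{Ha} J. H\'ajek, Asymptotic theory of rejective sampling with varying probabilities from a finite population, \emph{Ann. Math. Statist.} 35 (1964), 1491--1523.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{JP} K. Joag-Dev and F. Proschan, Negative association of random variables, with applications, \emph{Ann. Statist.} 11 (1983), 286--295.
\bibitem{KLW} N. Kam\v cev, A. Liebenau and N. Wormald, Asymptotic enumeration of hypergraphs by degree sequence, \emph{Advances in Combinatorics} 2022:1; arXiv:2008.07757.
\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.
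\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{LW} A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, \emph{J. Eur. Math. Soc.} 26 (2024), 1--40. Numbering as in arXiv:1702.08373.
\bibitem{LW2} A. Liebenau and N. Wormald, Asymptotic enumeration of digraphs and bipartite graphs by degree sequence, \emph{Random Structures Algorithms} 62 (2023), 259--286.
\bibitem{MW90} B. D. McKay and N. C. Wormald, Asymptotic enumeration by degree sequence of graphs of high degree, \emph{European J. Combin.} 11 (1990), 565--580.
\bibitem{MW97} B. D. McKay and N. C. Wormald, The degree sequence of a random graph. I. The models, \emph{Random Structures Algorithms} 11 (1997), 97--117.
\end{thebibliography}

\end{document}
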